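\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newcommand{\SOP}{\mathrm{SOP}_1}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ind}{\mathrel{\ooalign{\hfil$|$\hfil\cr\lower0.9ex\hbox{$\smile$}\cr}}}

\title[Generic expansion and Skolemization]{A short proof that generic expansion and Skolemization preserve $\NSOP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kruckman and Ramsey proved that the generic expansions and the generic Skolemization of an $\NSOP$ theory are $\NSOP$, and they described Kim-independence in these theories. We give a shorter proof of their theorem. The difficulty is to amalgamate three Kim-independent pairs so that their closures overlap no more than they must. We show that this happens automatically after one member of each pair has been enlarged to a suitably placed maximal set independent from the other.
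\end{abstract}

\maketitle

\section{Introduction}

A simple theory remains simple after the addition of a generic predicate, by a theorem of Chatzidakis and Pillay \cite{CP}. Functions behave differently: a generic binary function already has the tree property, and N\"ubling \cite{Nub} observed that generic Skolem functions destroy simplicity as well. Kruckman and Ramsey \cite{KrR} showed that the larger class of $\NSOP$ theories is closed under these constructions. Suppose $T$ is model complete, is $\NSOP$, and eliminates $\exists^\infty$. Let $T^*$ be its generic expansion to a larger language or its generic Skolemization, in the sense of Winkler \cite{Win}, and let $L^*$ be the language of $T^*$. Their theorem \cite[Corollary 4.6]{KrR} says that $T^*$ is $\NSOP$ and that, over any $M\models T^*$,
\[
a\ind^K_M b\text{ in }T^*\iff \acl_{L^*}(Ma)\ind^K_M\acl_{L^*}(Mb)\text{ in }T.
\]
Our purpose is to give a simpler proof of this statement.

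The problem is one of amalgamation. We are given the types of three independent pairs $ab$, $bc$, and $ca$, which we picture as the sides of a triangle. Each type prescribes the new symbols on the closure of its side. These prescriptions are compatible provided that any two of the closures meet only in the closure of their common vertex. In a simple theory this is arranged by base monotonicity, which Kim-independence lacks.

Kruckman and Ramsey solve the problem with their \emph{algebraically reasonable independence theorem}, the last in a sequence of nine results \cite[2.13--2.21]{KrR}. Their route passes through tree Morley sequences, several inductive constructions leading to a strengthened chain condition, and a counting argument on three pairwise mutually indiscernible sequences. The later preservation theorem for interpolative fusions, due to Kruckman, Tran, and Walsberg, also rests on strengthened independence theorems; see \cite[Theorem 2.24 and Appendix C]{KTW}. Kim \cite[Theorem 2.7]{Kim} and Bossut \cite[Section 2.2.1]{Bos} obtain stronger conclusions, with Kim-independence over the vertices in place of algebraic independence. That approach requires the theory of Kim-independence over arbitrary sets, including the transitivity and witnessing theorems.

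In Section~\ref{sec:ind}, we solve the problem with Zorn's lemma. It is easy to amalgamate so that each vertex is independent from the whole opposite side. Suppose that an element then lies on both of the sides $ab$ and $ca$. Because it lies on $ca$, it can be added to $a$ without destroying independence from $b$. So, \emph{before} amalgamating, we enlarge $a$ to a maximal subset of the side $ab$ independent from $b$, and we keep the added elements off the side $ca$. No unwanted common element can then appear (Theorem~\ref{thm:disjoint}). To our knowledge this argument is new. It takes the place of the strengthened chain condition, the constructions leading to it, and the final counting argument. The two short lemmas it uses are variants of results in \cite{KrR}, and we prove both.

In Section~\ref{sec:exp}, we glue the new structure along such a triangle, as in \cite{KrR}. We then verify Kim's lemma in $T^*$, which gives $\NSOP$ and the description of Kim-independence together. Finally, we recover the application to built-in Skolem functions. Beyond textbook model theory, we assume only Winkler's theorems and five basic results of Kaplan and Ramsey \cite{KaR}: Kim's lemma, extension, the chain condition, symmetry, and the independence theorem. No result of \cite{KrR} is assumed.

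\section{$\NSOP$ and amalgamation}\label{sec:ind}

\subsection{Preliminaries on Kim-independence}

We work in a monster model $\MM$ of a complete theory $T$. Sets and tuples are small but may be infinite. We apply set-theoretic notation to a tuple when we mean the set it enumerates.

\begin{defn}
Let $M\prec\MM$. A \emph{Morley sequence} over $M$ is a sequence $(b_n)_{n<\omega}$ with $b_n\models q|_{Mb_{<n}}$ for some global $M$-invariant type $q$. It is a \emph{coheir sequence} if $q$ can be taken finitely satisfiable in $M$. A formula or partial type $\pi(x;y)$ over $M$ is \emph{consistent along} the sequence if $\bigcup_n\pi(x;b_n)$ is consistent.

A formula $\varphi(x;b)$ \emph{Kim-divides} over $M$ if $\varphi(x;y)$ is inconsistent along some Morley sequence over $M$ starting with $b$. We write $a\ind^K_M b$ if no formula in $\tp(a/Mb)$ Kim-divides over $M$.
\end{defn}

The reader may take the next fact as the definition of $\NSOP$.

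\begin{fact}[Kim's lemma {\cite[Theorem 3.16]{KaR}}]\label{fact:kim}
The following are equivalent.
\begin{enumerate}
\item $T$ is $\NSOP$.
\item For all $M\prec\MM$ and $\varphi(x;b)$, if $\varphi(x;y)$ is consistent along one Morley sequence over $M$ starting with $b$, then it is consistent along every such sequence.
\item The same statement holds with ``coheir'' in place of ``Morley''.
\end{enumerate}
\end{fact}

For the rest of this section, $T$ is $\NSOP$, a model $M\prec\MM$ is fixed, and $\ind$ abbreviates $\ind^K_M$. This relation is $\Aut(\MM/M)$-invariant and monotone, and it has finite character. We have $a\ind b$ whenever $\tp(a/Mb)$ is finitely satisfiable in $M$, since such a type does not divide over $M$.

\begin{fact}[{\cite[Section 3 and Theorems 5.16 and 6.5]{KaR}}]\label{fact:props}
\leavevmode
\begin{enumerate}
\item If $(b_n)_{n<\omega}$ is an $Ma$-indiscernible Morley sequence over $M$, then $a\ind b_0$. (This is immediate from Kim's lemma.)
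\item Extension: if $a\ind b$, then every $c$ has a conjugate $c'\equiv_{Mb}c$ with $a\ind bc'$.
\item The chain condition: if $a\ind b$ and $I=(b_n)_{n<\omega}$ is a Morley sequence over $M$ with $b_0\equiv_M b$, then there is $a'\ind I$ with $a'b_n\equiv_M ab$ for all $n$.
\item Symmetry: $a\ind b$ implies $b\ind a$.
\item The independence theorem: if $a\equiv_M a'$, $a\ind b$, $a'\ind c$, and $b\ind c$, then $\tp(a/Mb)\cup\tp(a'/Mc)$ has a realization $a''\ind bc$.
\end{enumerate}
\end{fact}

We use symmetry without comment. Together with extension, it shows that $a\ind b$ implies $\acl(Ma)\ind\acl(Mb)$. We also need one fact valid in every theory.

\begin{fact}[{\cite[Theorem 6.4.5]{Hod}}]\label{fact:acl}
If $B=\acl(B)$, then for any sets $X$ and $Y$ there is $\sigma\in\Aut(\MM/B)$ with $\sigma(X)\cap Y\subseteq B$.
\end{fact}

\subsection{Triangles}

From now on, the index $i$ ranges over $\mathbb{Z}/3\mathbb{Z}$.

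\begin{defn}
A \emph{triangle} is a system of tuples $(a_i,b_i,e_i)_i$ with $a_i\ind b_i$ and $b_i\equiv_M a_{i+1}$ for all $i$. A \emph{solution} is a system $(a'_i,e'_i)_i$ such that, for all $i$,
\[
a'_ia'_{i+1}e'_i\equiv_M a_ib_ie_i
\qquad\text{and}\qquad
a'_{i+2}\ind a'_ia'_{i+1}e'_i.
\]
\end{defn}

Think of $e_i$ as a side with endpoints $a_i$ and $b_i$. A solution joins the sides end to end, leaving each vertex independent from the opposite side.

The next lemma is essentially \cite[Theorem 2.13]{KrR}, which was proved with tree Morley sequences. Ordinary Morley sequences suffice. The device of replacing a vertex by a Morley sequence before amalgamating also appears in the proof of \cite[Theorem 2.21]{KrR} and in \cite{Kim,Bos}.

\begin{lem}\label{lem:solution}
Every triangle has a solution.
\end{lem}

\begin{proof}
Apply the chain condition to $a_1\ind b_1$, first on one side and then on the other. This gives Morley sequences $I=(c_m)_{m<\omega}$ and $J=(d_n)_{n<\omega}$ over $M$ with $I\ind J$ and $c_md_n\equiv_M a_1b_1$ for all $m,n$. Since $c_0\equiv_M b_0$ and $d_0\equiv_M a_2$, the chain condition also gives $u\ind I$ and $v\ind J$ with $uc_m\equiv_M a_0b_0$ and $d_nv\equiv_M a_2b_2$ for all $m,n$. As $u\equiv_M v$, the independence theorem yields $w$ such that, for all $m,n$,
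\[
wc_m\equiv_M a_0b_0,\qquad c_md_n\equiv_M a_1b_1,\qquad d_nw\equiv_M a_2b_2,\qquad c_md_n\ind w.
\]

These conditions on $c_md_n$ form a partial type over $Mw$: the last one consists of the negations of the formulas over $Mw$ that Kim-divide over $M$. By Ramsey's theorem and compactness, we may therefore assume that $I$ and $J$ are mutually indiscernible over $Mw$, without changing $\tp(I/M)$ or $\tp(J/M)$. Then $wd_0\ind c_0$ and $wc_0\ind d_0$ by Fact~\ref{fact:props}(1).

Put $(a'_0,a'_1,a'_2)=(w,c_0,d_0)$, so that $a'_{i+2}\ind a'_ia'_{i+1}$ for all $i$. Choose $e'_i$ with $a'_ia'_{i+1}e'_i\equiv_M a_ib_ie_i$. By extension, we can move each $e'_i$ over $Ma'_ia'_{i+1}$ so that $a'_{i+2}\ind a'_ia'_{i+1}e'_i$.
\end{proof}

\subsection{Maximality and disjointness}

The following pigeonhole argument is the one used for \cite[Theorem 2.15]{KrR}.

\begin{lem}\label{lem:avoid}
Suppose $a\ind b$ and $b=\acl(Mb)$. For any $d$ and $e$, there is $d'\equiv_b d$ with $a\ind d'$ and $d'\cap e\subseteq b$.
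\end{lem}

\begin{proof}
By Fact~\ref{fact:acl}, there is a sequence of more than $|e|$ conjugates of $d$ over $b$, pairwise disjoint outside $b$. By extension, we may assume that $a$ is independent from the whole sequence. Some term misses $e\setminus b$.
\end{proof}

We come to the main step.

\begin{thm}\label{thm:disjoint}
Let $(a_i,b_i,e_i)_i$ be a triangle with $a_i=\acl(Ma_i)$ and $a_i\cup b_i\subseteq e_i$ for all $i$. Then it has a solution with $e'_{i-1}\cap e'_i=a'_i$ for all $i$.
\end{thm}

\begin{proof}
By finite character and Zorn's lemma, choose $\hat a_i$ maximal subject to
\[
a_i\subseteq\hat a_i\subseteq e_i\qquad\text{and}\qquad \hat a_i\ind b_i,
\]
and enumerate it as a tuple beginning with $a_i$. Since $b_i\equiv_M a_{i+1}$, we have $b_i=\acl(Mb_i)$, and there is a tuple $\hat b_i\equiv_M\hat a_{i+1}$ beginning with $b_i$. By Lemma~\ref{lem:avoid}, we can move $\hat b_i$ over $b_i$ so that
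\[
\hat a_i\ind\hat b_i\qquad\text{and}\qquad \hat b_i\cap e_i=b_i.
\]

Now $(\hat a_i,\hat b_i,e_i)_i$ is a triangle. By Lemma~\ref{lem:solution}, it has a solution $(\hat a'_i,e'_i)_i$. Let $\sigma_i\in\Aut(\MM/M)$ send $\hat a_i\hat b_ie_i$ to $\hat a'_i\hat a'_{i+1}e'_i$, and put $a'_i=\sigma_i(a_i)=\sigma_{i-1}(b_{i-1})$. Then $(a'_i,e'_i)_i$ solves the original triangle, and $a'_i\subseteq e'_{i-1}\cap e'_i$.

Conversely, let $c\in e'_{i-1}\cap e'_i$. Since $\hat a'_{i+1}\ind\hat a'_ie'_{i-1}$, we have $\hat a'_ic\ind a'_{i+1}$. But $\hat a'_i$ is a maximal subset of $e'_i$ independent from $a'_{i+1}$, as we see by applying $\sigma_i$. Hence $c\in\hat a'_i$, and
\[
c\in\hat a'_i\cap e'_{i-1}=\sigma_{i-1}(\hat b_{i-1}\cap e_{i-1})=\sigma_{i-1}(b_{i-1})=a'_i.\qedhere
\]
\end{proof}

\begin{rem}
The case $e_i=\acl(a_ib_i)$ gives the algebraically reasonable independence theorem \cite[Theorem 2.21]{KrR}. Allowing arbitrary sides lets us apply the theorem directly to algebraic closures computed in an expansion.
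\end{rem}

\section{Generic expansions and Skolem functions}\label{sec:exp}

\subsection{The theory $T^*$}

Let $T$ be a model complete $L$-theory, possibly incomplete, that eliminates $\exists^\infty$. We call $T$ $\NSOP$ if all of its completions are.

\begin{defn}
The language $L_{\Sk}$ has, in addition to $L$, a function symbol $f_\varphi(y)$ for each $L$-formula $\varphi(x;y)$ in which $x$ is a single variable. The \emph{Skolem expansion} of $T$ is obtained by adding the axioms
\[
\forall y\,\bigl(\exists x\,\varphi(x;y)\to\varphi(f_\varphi(y);y)\bigr).
\]
\end{defn}

\begin{fact}[{\cite[Theorems 2 and 5, and Corollary 3 to Theorem 4]{Win}}]\label{fact:winkler}
\leavevmode
\begin{enumerate}
\item Viewed as a theory in any language $L'\supseteq L$, the theory $T$ has a model companion $T_{L'}$, its \emph{generic $L'$-expansion}.
\item The Skolem expansion has a model companion $T_{\Sk}$, the \emph{generic Skolemization} of $T$, and $T_{\Sk}$ eliminates $\exists^\infty$.
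\end{enumerate}
\end{fact}

We treat the two cases together. Let $T_+$ be either $T$ viewed as an $L'$-theory or the Skolem expansion of $T$. Write $L^*$ for its language and $T^*$ for its model companion. Since $T$ is model complete, $T_+$ is preserved by unions of chains, and so $T^*\models T_+$.

Fix a monster model $\MM^*$ of a completion of $T^*$ whose $L$-reduct $\MM$ is also a monster model. (Completions with a finite model are trivial for our purposes.) Let $M\prec\MM^*$ be arbitrary. Write $\overline X=\acl_{L^*}(MX)$, and call $X$ \emph{closed} if $X=\overline X$. A closed set is an $L^*$-substructure and is algebraically closed in $\MM$. We write $\tp^*$ and $\equiv^*$ for types in $\MM^*$ and their equality.

The next two lemmas are standard; compare \cite{CP}, the proof of \cite[Theorem 4.5]{KrR}, and \cite[Theorem 1.3]{KTW}. By a \emph{copy} we mean a set $\sigma(E)$, where $E$ is a small $L^*$-substructure of $\MM^*$ and $\sigma\in\Aut(\MM)$, equipped with the $L^*$-structure that makes $\sigma\colon E\to\sigma(E)$ an isomorphism.

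\begin{lem}\label{lem:glue}
Suppose we have finitely many copies, any two of which intersect in a common $L^*$-substructure. Then they are substructures of a small $N^*\models T^*$ in which their union has the same $L$-type as in $\MM$.
\end{lem}

\begin{proof}
Take a small $N\prec\MM$ containing the copies. On a tuple lying in some copy, interpret the new symbols as in that copy. This is well defined by hypothesis. It respects the Skolem axioms, if present, because automorphisms of $\MM$ preserve $L$-formulas. On all other tuples, interpret the new symbols arbitrarily, except that a Skolem function must select a witness when there is one. We obtain a model of $T_+$, which extends to a small $N^*\models T^*$. The extension is $L$-elementary, since $T$ is model complete.
\end{proof}

\begin{lem}\label{lem:types}
If $E$ is closed, then every $L$-elementary $L^*$-embedding $g\colon E\to\MM^*$ is $L^*$-elementary.
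\end{lem}

\begin{proof}
Take a small $N\prec\MM^*$ containing $E$ and $g(E)$, and extend $g$ to $\sigma\in\Aut(\MM)$. Since $g(E)$ is algebraically closed in $\MM$, Fact~\ref{fact:acl} lets us assume $\sigma(N)\cap N=g(E)$. This is a common substructure of the copies $\sigma(N)$ and $N$, so by Lemma~\ref{lem:glue} both lie in some $N^*\models T^*$. By model completeness, $\sigma\colon N\to N^*$ and the inclusion $N\subseteq N^*$ are both elementary. Thus $\tp_N(E)=\tp_{N^*}(g(E))=\tp_N(g(E))$.
\end{proof}

\subsection{The preservation theorem}

Assume now that $T$ is $\NSOP$. The undecorated symbol $\ind$ always means Kim-independence over $M$ \emph{in the reduct $\MM$}. We first recover \cite[Theorem 4.5]{KrR}.

\begin{prop}\label{prop:it}
Let $A,A',B,C$ enumerate closed sets, with $A\equiv^*_M A'$, $A\ind B$, $A'\ind C$, and $B\ind C$. Then there is $A''$ with $A''\equiv^*_B A$, $A''\equiv^*_C A'$, and $A''\ind\overline{BC}$.
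\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:disjoint} in $\MM$ to the triangle whose terms $(a_i,b_i,e_i)$, for $i=0,1,2$, are
\[
(A,B,\overline{AB}),\qquad (B,C,\overline{BC}),\qquad (C,A',\overline{CA'}).
\]
Let $(a'_i,e'_i)_i$ be the resulting solution, and let $\sigma_i\in\Aut(\MM/M)$ send $a_ib_ie_i$ to $a'_ia'_{i+1}e'_i$. The copies $\sigma_{i-1}(e_{i-1})$ and $\sigma_i(e_i)$ intersect in $a'_i$. This is a common substructure, because $b_{i-1}$ and $a_i$ are closed and $b_{i-1}\equiv^*_M a_i$.

Let $N^*$ be given by Lemma~\ref{lem:glue}. By model completeness $M\prec N^*$, so there is an elementary embedding $h\colon N^*\to\MM^*$ over $M$. By Lemma~\ref{lem:types}, each map $h\sigma_i\colon e_i\to\MM^*$ is $L^*$-elementary. Composing $h$ with an automorphism of $\MM^*$, we may assume that $h\sigma_1$ is the identity on $\overline{BC}$.

Put $A''=h(a'_0)$. Then $h\sigma_0(AB)=A''B$ and $h\sigma_2(CA')=CA''$, so $A''$ has the required types. Finally, $a'_0\ind e'_1$, and $h$ preserves the $L$-type of $a'_0e'_1$ over $M$. Hence $A''\ind\overline{BC}$.
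\end{proof}

\begin{thm}[Kruckman--Ramsey]\label{thm:main}
Let $T$ be a model complete $\NSOP$ theory eliminating $\exists^\infty$, and let $T^*$ be $T_{\Sk}$ or $T_{L'}$ for some $L'\supseteq L$. Then $T^*$ is $\NSOP$. Moreover, for all $M\prec\MM^*$ and all tuples $a$ and $b$,
\[
a\ind^K_M b\text{ in }\MM^*\iff \acl_{L^*}(Ma)\ind^K_M\acl_{L^*}(Mb)\text{ in }\MM.
\]
\end{thm}

\begin{proof}
Let $\pi(x;y)$ be a partial $L^*$-type over $M$, and let $q(y)\supseteq\tp^*(b/M)$ be a global $L^*$-type finitely satisfiable in $M$.

\textbf{Claim}: $\pi$ is consistent along the Morley sequences of $q$ over $M$ if and only if $\pi(x;b)$ has a realization $a$ with $\overline a\ind\overline b$.

\emph{Proof of claim}: Let $B$ enumerate $\overline b$, beginning with $b$. The partial type $q\cup\tp^*(B/M)$ is finitely satisfiable in $M$, because $\chi(y,z)\in\tp^*(B/M)$ implies $\exists z\,\chi(y,z)\in q$, and $M\prec\MM^*$. Extend it to a global type $r$ finitely satisfiable in $M$. Set $B_0=B$, and choose $B_{n+1}\models r|_{C_n}$, where $C_n=\overline{B_0\dots B_n}$. Then $(B_n)_{n<\omega}$ is a coheir sequence over $M$ in both $\MM^*$ and $\MM$, and $B_{n+1}\ind C_n$. The subtuples $b_n\subseteq B_n$ corresponding to $b$ form a Morley sequence of $q$. All Morley sequences of $q$ are conjugate over $M$, so it suffices to consider this one.

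Suppose $a$ realizes $\bigcup_n\pi(x;b_n)$. By Ramsey's theorem, compactness, and an automorphism of $\MM^*$ over $M$, we can choose $a$ so that $(B_n)_{n<\omega}$ is $\overline a$-indiscernible. Then $\overline a\ind B$ by Fact~\ref{fact:props}(1).

Conversely, suppose $a$ realizes $\pi(x;b)$ and $A\ind B$, where $A$ enumerates $\overline a$. By induction, we find $A_n\ind C_n$ with $A_nB_k\equiv^*_M AB$ for all $k\le n$. Take $A_0=A$. Given $A_n$, choose $A'$ with $A'B_{n+1}\equiv^*_M AB$, and obtain $A_{n+1}$ by applying Proposition~\ref{prop:it} to $A_n,A',C_n,B_{n+1}$. Each $A_n$ contains a realization of $\bigcup_{k\le n}\pi(x;b_k)$, so compactness proves the claim.

The second condition in the claim does not mention $q$. Taking $\pi$ to be a single formula, we obtain Fact~\ref{fact:kim}(3) for $\MM^*$. The completion of $T^*$ was arbitrary, so $T^*$ is $\NSOP$.

Now fix $a$ and take $\pi=\tp^*(ab/M)$. By Kim's lemma in $\MM^*$ and compactness, $a\ind^K_M b$ holds in $\MM^*$ exactly when $\pi$ is consistent along the Morley sequences of $q$. By the claim, this means that $\overline{a'}\ind\overline b$ for some $a'\equiv^*_{Mb}a$. By invariance, that is equivalent to $\overline a\ind\overline b$.
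\end{proof}

\subsection{Built-in Skolem functions}

A theory has \emph{built-in Skolem functions} if every formula of its own language has a definable Skolem function. The iteration in \cite[Corollary 4.9]{KrR} now applies, and we include it for completeness.

\begin{cor}
Let $T$ be any $\NSOP$ theory eliminating $\exists^\infty$. Then $T$ has an $\NSOP$ expansion $T_\infty$, in a language $L_\infty$, with built-in Skolem functions. If $\MM_\infty\models T_\infty$ is a monster model with reduct $\MM\models T$, and $M\prec\MM_\infty$, then
\[
a\ind^K_M b\text{ in }\MM_\infty\iff\acl_{L_\infty}(Ma)\ind^K_M\acl_{L_\infty}(Mb)\text{ in }\MM.
\]
\end{cor}

\begin{proof}
Starting from the Morleyization $T_0$ of $T$, put $T_{n+1}=(T_n)_{\Sk}$ and $T_\infty=\bigcup_nT_n$. Let $L_n$ be the language of $T_n$, and let $\MM_n$ be the corresponding reduct of $\MM_\infty$. By Fact~\ref{fact:winkler} and Theorem~\ref{thm:main}, each $T_n$ is model complete, is $\NSOP$, and eliminates $\exists^\infty$. Every $L_\infty$-formula lies in some $L_n$, and so has a Skolem function in $L_{n+1}$.

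A coheir sequence in $\MM_\infty$ remains one in each $\MM_n$. By Fact~\ref{fact:kim}, it follows that $T_\infty$ is $\NSOP$, and that an $L_n$-formula Kim-divides over $M$ in $\MM_\infty$ exactly when it does so in $\MM_n$.

Put $A=\acl_{L_\infty}(Ma)$ and $B=\acl_{L_\infty}(Mb)$. In $\MM_\infty$, the relation $a\ind^K_M b$ is equivalent to $A\ind^K_M B$, and hence to $A\ind^K_M B$ holding in every $\MM_n$. The sets $A$ and $B$ are algebraically closed in every $\MM_n$. So, by Theorem~\ref{thm:main} and induction on $n$, each of these statements is equivalent to $A\ind^K_M B$ in $\MM$.
\end{proof}

\begin{thebibliography}{KTW22}

\bibitem[Bos25]{Bos}
Y. Bossut, \emph{Looking for stabilizers in $\NSOP$}, arXiv:2505.15573, 2025.

\bibitem[CP98]{CP}
Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem[Hod93]{Hod}
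W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[KaR20]{KaR}
I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. \textbf{22} (2020), 1423--1474.

\bibitem[Kim21]{Kim}
B. Kim, \emph{Weak canonical bases in $\NSOP$ theories}, J. Symb. Log. \textbf{86} (2021), 1259--1281.

\bibitem[KrR18]{KrR}
A. Kruckman and N. Ramsey, \emph{Generic expansion and Skolemization in $\NSOP$ theories}, Ann. Pure Appl. Logic \textbf{169} (2018), 755--774; arXiv:1706.06616.

\bibitem[KTW22]{KTW}
A. Kruckman, C.-M. Tran, and E. Walsberg, \emph{Interpolative fusions II: Preservation results}, arXiv:2201.03534, 2022.

\bibitem[N\"ub04]{Nub}
H. N\"ubling, \emph{Adding Skolem functions to simple theories}, Arch. Math. Logic \textbf{43} (2004), 359--370.

\bibitem[Win75]{Win}
P. M. Winkler, \emph{Model-completeness and Skolem expansions}, in Model Theory and Algebra, Lecture Notes in Math. 498, Springer, 1975, 408--463.

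\end{thebibliography}

\end{document}
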